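# Milne's special value formula for singular schemes over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milne expressed the special values of the zeta function of a smooth projective variety over a finite field through Weil-étale motivic cohomology and Hodge numbers. We extend his formula, including its $p$-part, to proper local complete intersections with arbitrary singularities. Differential forms are replaced by exterior powers of the cotangent complex. The formula with $\widehat{\mathbb Z}$-coefficients is unconditional, and a degree-by-degree version holds for every proper scheme. The formula with $\mathbb Z$-coefficients needs only the Tate conjecture for certain smooth projective varieties. Resolution of singularities is not assumed.

## 1. Introduction

Fix a prime $p$ and an integer $r\ge0$. The letter $\ell$ denotes any prime, possibly $p$. We regard schemes over $\mathbb F_{p^a}$ as schemes over $\mathbb F_p$ and write
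$$Z(X,p^{-r}t)\sim Z^*(X,r)\,(1-t)^{-\rho}\qquad(t\to1).$$
Normalising over $\mathbb F_{p^a}$ instead multiplies both sides of Milne's formula by $a^\rho$.

Let $\Gamma_0\cong\mathbb Z$ be generated by Frobenius, and let $e$ be the canonical generator of $H^1(\Gamma_0,\mathbb Z)$. For a graded group $H$ on which $e$ acts, put $\chi(H,e)=\prod_i|H^i(H,e)|^{(-1)^i}$ when this is defined. For $Y$ smooth and projective, the Tate conjecture $T^r(Y)$ says that $\rho$ is the rank of the group of codimension $r$ cycles modulo numerical equivalence.

### 1.1 Previous results

For $X$ smooth and projective, Milne [M1] proved, under a semisimplicity hypothesis, that
$$Z^*(X,r)=\pm\chi\big(H^*(X,\widehat{\mathbb Z}(r)),e\big)\,p^{\chi(X,\mathcal O,r)}.$$
In [M2, Theorem 7] he showed that under $T^r(X)$ the Weil-étale groups $H^i_W(X,\mathbb Z(r))$ are finitely generated modulo uniquely divisible subgroups, and that the formula holds with these quotients. The divisible subgroups vanish if homologically trivial self-correspondences are nilpotent [M2, Theorem 11]. See also [G1, Ka].

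Mondal [Mon], Hyslop [Hy] and Illusie (see [Z]) removed the semisimplicity hypothesis from the formula of [M1]. At $p$, their results cover smooth proper varieties and, more generally, perfect $F$-gauges or coherent complexes over the Raynaud ring. The latter setting is due to Milne and Ramachandran [MR].

For singular schemes the prime-to-$p$ part is known [Hy]. For the $p$-part at a general $r$, the best results I know in terms of invariants of the scheme itself are these.

* Geisser [G2] obtained a formula using éh-cohomology. It assumes strong resolution of singularities and conjectures of Tate and Beilinson. Morin [Mor] interpreted its correcting factor, also assuming resolution.
* Hyslop [Hy, §1.4] proved cdh-local formulas for schemes generated by suitable smooth proper schemes under abstract blow-up squares. Membership in this class is itself a form of resolution.

### 1.2 New results

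A *scheme* will mean a separated derived $\mathbb F_p$-scheme $X$ such that the classical truncation $X^{\rm cl}$ is of finite type and $\bigoplus_i\pi_i\mathcal O_X$ is coherent. It is *quasi-smooth* if it is locally the derived zero locus of functions on an affine space. A classical scheme is quasi-smooth exactly when it is a local complete intersection.

Put $L\Omega^j=\bigwedge^jL_{X/\mathbb F_p}$. Call $(X,r)$ *admissible* if $X$ is proper and either $X$ is quasi-smooth, or $X$ is classical and $r\le1$. In that case the following sum is finite:
$$\chi(X,\mathcal O,r)=\sum_{0\le j<r}\ \sum_{i\in\mathbb Z}(-1)^{i+j}(r-j)\dim_{\mathbb F_p}H^i(X,L\Omega^j).$$

For $X$ proper, let $H^i_\ell(X)$ be $H^i(\bar X,\mathbb Q_\ell)$ if $\ell\neq p$, and $H^i_{\rm rig}(X^{\rm cl}/\mathbb Q_p)$ if $\ell=p$. Put $P_{i,\ell}(t)=\det(1-t\,\mathrm{Frob}\mid H^i_\ell(X))$ and write
$$P_{i,\ell}(p^{-r}t)\sim P^*_{i,\ell}\,(1-t)^{\rho_{i,\ell}}\qquad(t\to1).$$

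Let $N^0$ be the derived crystalline cohomology of $X$, with Nygaard filtration $N^j$ and divided Frobenius maps $\varphi_j$ (see §2). Let $\Lambda_\ell=\mathbb Z_\ell\langle t\rangle$ be the $\ell$-adic completion of $\mathbb Z_\ell[t]$, and let $N^j\langle t\rangle$ be the derived $p$-completion of $N^j[t]$. With $F$ the geometric Frobenius, define
$$K_p=\operatorname{fib}\big(\mathrm{can}-t\varphi_r:N^r\langle t\rangle\to N^0\langle t\rangle\big),$$
$$K_\ell=\operatorname{fib}\big(1-tF\ \text{ on }\ R\Gamma(\bar X,\mathbb Z_\ell(r))\otimes_{\mathbb Z_\ell}\Lambda_\ell\big)\qquad(\ell\ne p).$$
Quotients of complexes are always derived. We have
$$K_\ell/(t-1)=R\Gamma(X,\mathbb Z_\ell(r)),\qquad K_p/t=(N^0/N^r)[-1],\tag{1}$$
where $\mathbb Z_p(r)$ is syntomic cohomology.

Let $E^i_\ell$ be the limit term of the Bockstein spectral sequence for $t-1$. It is a subquotient of $H^i(X,\mathbb Z_\ell(r))$. Let $B^i$ be the subquotient of $H^i(N^0/N^r)$ given in the same way by the Bockstein spectral sequence for $t$. Formula (5) below describes both explicitly.

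**Theorem A.** *Let $X$ be any proper scheme, of dimension $d$. For all $i$ and $\ell$, the groups $E^i_\ell$ and $B^i$ are finite and $H^{i+1}(K_\ell)$ is a finitely generated torsion $\Lambda_\ell$-module. Its characteristic ideal is generated by $P_{i,\ell}(p^{-r}t)$ if $\ell\ne p$, and by $|B^i|\,P_{i,p}(p^{-r}t)$ if $\ell=p$. Moreover*
$$|P^*_{i,\ell}|_\ell^{-1}=|E^{i+1}_\ell|\quad(\ell\neq p),\qquad |P^*_{i,p}|_p^{-1}=|E^{i+1}_p|\,/\,|B^i|.\tag{2}$$
*Consequently*
$$Z^*(X,r)=\pm\prod_{i=0}^{2d}|B^i|^{(-1)^i}\cdot\prod_\ell\Big(\prod_{i=1}^{2d+1}|E^i_\ell|^{(-1)^i}\Big).$$

**Theorem B.** *Let $(X,r)$ be admissible. Then $\chi_\ell(X,r)=\prod_{i\in\mathbb Z}|E^i_\ell|^{(-1)^i}$ is a finite product, it equals $1$ for almost all $\ell$, and*
$$Z^*(X,r)=\pm\,p^{\chi(X,\mathcal O,r)}\prod_\ell\chi_\ell(X,r).$$
*If Frobenius is semisimple at the eigenvalue $p^r$ on $H^*_\ell(X)$, then $\chi_\ell(X,r)=\chi(H^*(X,\mathbb Z_\ell(r)),e)$.*

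In §5 we define, for every proper $X$, a Weil-étale complex from the motivic cohomology of Elmanto and Morrow [EM]. We also define a natural map
$$R\Gamma_W(X,\mathbb Z(r))\longrightarrow R\Gamma_W(X,\mathbb Z(r))'\tag{3}$$
whose fibre is a complex of $\mathbb Q$-vector spaces. Write $H^i_W(X,\mathbb Z(r))'$ for the cohomology of the target. For $X$ smooth projective and satisfying $T^r(X)$, these are the groups of [M2, Theorem 7].

In §5 we also define when $X$ is *built from* a class $\mathcal S$ of connected smooth projective varieties. This is a condition with rational coefficients. By de Jong's theorem, every proper $X$ is built from finitely many such varieties of dimension at most $\dim X$.

**Theorem C.** *Let $X$ be proper and built from $\mathcal S$. Assume $T^r(Y)$ for all $Y\in\mathcal S$.*

1. *The groups $H^i_W(X,\mathbb Z(r))'$ are finitely generated, $H^i_W(X,\mathbb Z(r))'\otimes\mathbb Z_\ell\cong H^i(X,\mathbb Z_\ell(r))$ for every $\ell$, and*
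$$\rho=\sum_i(-1)^{i+1}\,i\cdot\operatorname{rank}H^i_W(X,\mathbb Z(r))'.$$
2. *If $(X,r)$ is admissible, then*
$$Z^*(X,r)=\pm\chi\big(H^*_W(X,\mathbb Z(r))',e\big)\,p^{\chi(X,\mathcal O,r)}.$$
3. *Suppose also that for each $Y\in\mathcal S$ and some $\ell$, the $\ell$-homologically trivial elements of $\mathrm{CH}^{\dim Y}(Y\times Y)_{\mathbb Q}$ are nilpotent. Then (3) is an equivalence.*

Taking $X$ smooth and projective and $\mathcal S=\{X\}$ gives Theorems 7 and 11 of [M2].

**Corollary D.** *Conclusions 1 and 2 of Theorem C hold unconditionally if $r\ge\dim X$. They hold unconditionally, and (3) is an equivalence, in each of these cases:*

* *$r=0$;*
* *$\dim X\le1$;*
* *$\dim X=2$ and every two-dimensional component of $X_{\rm red}$ is rationally dominated by a product of curves.*

We also obtain an extension of the Mazur–Ogus "Newton above Hodge" inequality.

**Corollary E.** *Let $X$ be proper, and let $\lambda$ run through the slopes of $H^i_{\rm rig}(X^{\rm cl}/\mathbb Q_p)$ with multiplicity. For every $r\geq 0$,*
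$$\sum_\lambda\max(r-\lambda,0)\le\sum_{0\le j<r}(r-j)\dim H^{i-j}(X,L\Omega^j).$$

**Scope.** What is new is the $p$-part of these statements for singular $X$, and the resulting integral formula. Theorem B applies to every projective hypersurface. It also applies to every projective scheme, once that scheme is given the derived structure defined by a set of equations.

Like Milne's theorem, Theorem C is conditional on the Tate conjecture outside the known cases. We do not prove Geisser's conjecture in its éh form. Our invariants see nilpotents, and they differ from the éh invariants even where resolution is available (see the example in §4).

**Method.** Syntomic cohomology and Milne's correcting factor are the fibres at $t=1$ and $t=0$ of the single complex $K_p$. Rigid cohomology determines its characteristic ideals up to powers of $p$. These unknown powers are the same at both fibres, so they cancel.

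Several ingredients are borrowed. Section 3 uses Dwork's trick of changing the radius of a tube by Frobenius. Proposition 4.1 adapts an argument from [BMS, AMMN]. Lemma 4.3 and the use of higher Bocksteins come from Iwasawa theory; compare [Mon]. The Nygaard interpretation of Milne's factor in the smooth case appears in [Hy]. The use of the arithmetic square follows ideas of Kahn and Geisser.

## 2. Derived crystalline cohomology

Let $S$ be a $p$-torsion-free $\mathbb Z_p$-algebra. For an $S/p$-algebra $A$, let $C(A/S)$ be its $p$-adic crystalline cohomology over $S$. For any surjection $Q\to A$ from a polynomial $S$-algebra, it is computed by the $p$-completed de Rham complex of the divided power envelope [St, Tag 07LG].

For animated $A$, let $LC(A/S)$ be the $p$-completed left Kan extension of $C(-/S)$ from polynomial $S/p$-algebras. It maps to $C(\pi_0A/S)$. The following facts are natural in the pair $(S,A)$.

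**(C1)** For a map $S\to S'$ of $p$-torsion-free $\mathbb Z_p$-algebras,
$$LC(A\otimes^L_{S/p}S'/p\,/\,S')=(LC(A/S)\otimes^L_SS')^\wedge.$$
This is clear on polynomial algebras and follows in general by Kan extension.

**(C2)** If $S$ is polynomial over $\mathbb Z_p$ and $u_1,\dots,u_c$ are among its variables, then $LC\big((S/(p,u))/S\big)$ is the $p$-completion of $S[u_i^m/m!]$ [Bh, Theorem 3.27, Corollary 3.40].

**(C3)** Let $P=\mathbb Z_p[x_1,\dots,x_n]$, and let $A$ be a $P/p$-algebra. Then $C(A/\mathbb Z_p)$ has a finite filtration with graded pieces $C(A/P)\otimes_P\Omega^j_P[-j]$. To see this, use the presentation $P[A]\to A$ and filter by the number of factors $dx_i$. Kan extension gives a compatible filtration on $LC$.

Put $N^0(A)=LC(A/\mathbb Z_p)$, and let $\varphi$ be induced by the Frobenius of $A$. We use the Nygaard filtration $\cdots\to N^1\to N^0$ and the maps $\varphi_j:N^j\to N^0$ of [BMS, §§8.1–8.2], which are Kan extended from the smooth case. They satisfy
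$$p^j\varphi_j=\varphi\circ\mathrm{can},\qquad \varphi_j|_{N^{j+1}}=p\,\varphi_{j+1}.$$
The quotient $N^j/N^{j+1}$ has a finite filtration with graded pieces $L\Omega^a[-a]$ for $0\le a\le j$.

These functors are Zariski sheaves and so extend to schemes. In particular,
$$N^0/N^r\text{ is an iterated extension of }r-j\text{ copies of }R\Gamma(X,L\Omega^j)[-j],\quad 0\le j<r.\tag{4}$$
Hence $N^r[1/p]=N^0[1/p]$, and under this identification $\varphi_r=p^{-r}\varphi$. Syntomic cohomology is $\operatorname{fib}(\mathrm{can}-\varphi_r)$. This fibre is unchanged by Nygaard completion [AMMN, §5].

The complexes $L\Omega^j$ have coherent cohomology in degrees $\le0$, and they are perfect if $X$ is quasi-smooth. Thus for proper $X$ each $H^i(X,L\Omega^j)$ is finite. If $X$ is also quasi-smooth, then for each $j$ almost all these groups vanish.

## 3. Comparison with convergent cohomology

Call a complex of $\mathbb Q_p[\varphi]$-modules *negligible* if $h(\varphi)$ acts invertibly on it for every polynomial $h$ with $h(0)\neq0$. Negligible complexes are closed under cones, limits and colimits. A complex is negligible if $\varphi$ is nilpotent on each cohomology group. A *finite slope equivalence* is a map with negligible cone.

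We write $R\Gamma_{\rm conv}$ for convergent cohomology over $\mathbb Q_p$. This is the Zariski sheaf given locally by the de Rham cohomology of the tube in a smooth formal embedding. For proper schemes it is rigid cohomology [Be].

**Theorem 3.1.** *For every scheme $X$ there is a natural zigzag of finite slope equivalences between $N^0(X)[1/p]$ and $R\Gamma_{\rm conv}(X^{\rm cl})$.*

*Proof.* It suffices to construct a natural zigzag on affine schemes. Indeed, both ends are Zariski sheaves, and sheafification preserves the invertibility of $h(\varphi)$ on the cones.

**Step 1: removing the derived structure.** Let $A$ be an animated $\mathbb F_p$-algebra with finitely many nonzero homotopy groups. We claim that $N^0(A)[1/p]\to N^0(\pi_0A)[1/p]$ is a finite slope equivalence. By the Postnikov tower, it suffices to treat a square-zero extension $\pi:A\to A_0$ by a module $I$.

The obstruction to lifting a map $A_1\to A_0$ to $A$ lies in $\operatorname{Ext}^1(L_{A_1},I)$. Two lifts differ by an element of $\operatorname{Ext}^0(L_{A_1},I)$. The Frobenius $\mathrm{Fr}$ induces the zero map on cotangent complexes, as one sees on a simplicial polynomial resolution.

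Therefore $\mathrm{Fr}_{A_0}=\pi\sigma$ for some $\sigma:A_0\to A$. The maps $\sigma\pi$ and $\mathrm{Fr}_A$ lift the same map, so they agree after precomposition with $\mathrm{Fr}_A$. Thus $\tau=\sigma\,\mathrm{Fr}_{A_0}$ satisfies $\pi\tau\simeq \mathrm{Fr}^2$ and $\tau\pi\simeq \mathrm{Fr}^2$. It follows that $\varphi^2$ kills the kernel and cokernel of $H^*N^0(A)\to H^*N^0(A_0)$. This proves the claim.

**Step 2: the zigzag.** Now let $A$ be classical of finite type. Write $A=P/J$, with $P=\mathbb Z_p[x_1,\dots,x_n]$ and $J=(p,f_1,\dots,f_c)$. Define subrings of $P[1/p]$ by
$$R_0=P[f^m/m!:f\in J,\ m\ge1],\qquad R_k=P[f^{p^k}/p:f\in J]\quad(k\ge1).$$
In each case it suffices to let $f$ run through the $f_i$. These rings are stable under the $\partial/\partial x_i$, and $R_0\supset R_1\supset\cdots$. Put
$$\mathrm{DR}_k=(\widehat R_k\otimes_P\Omega_P^\bullet)[1/p].$$

For $k\geq1$, the ring $\widehat R_k[1/p]$ is the ring of the affinoid $\{|f_i|^{p^k}\le|p|\}$ in the closed unit polydisc. These affinoids exhaust the tube of $\operatorname{Spec}A$. The ring $R_0$ is the image in $P[1/p]$ of the divided power envelope of $J$. We obtain maps
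$$N^0(A)[1/p]\xrightarrow{\ \alpha\ }\mathrm{DR}_0\xleftarrow{\ \beta\ }R\varprojlim_k\mathrm{DR}_k=R\Gamma_{\rm conv}(\operatorname{Spec}A),$$
where $\alpha$ factors through $C(A/\mathbb Z_p)[1/p]$. They are natural in the presentation $P\to A$.

Up to quasi-isomorphism, $\mathrm{DR}_0$ is independent of the presentation. Indeed, after a translation, an additional variable $z$ lies in $J$. It replaces $R_0$ by $\bigoplus_mR_0z^m/m!$, and the divided power Poincaré lemma applies. Taking the filtered colimit over the presentations given by finite generating subsets of $A$ makes the zigzag natural in $A$.

Two lifts to presentations of the same ring map induce the same map on the cohomology of the cones of $\alpha$ and $\beta$. One sees this, as usual, by comparing both with $P\otimes P$. So we may test negligibility with the Frobenius lift $\varphi(x_i)=x_i^p$. Write $\varphi(f)=f^p+p\delta(f)$.

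**Step 3: $\beta$ is a finite slope equivalence.** For $f\in J$ and $k\ge1$,
$$\varphi\Big(\frac{f^m}{m!}\Big)=\frac{p^m}{m!}\Big(\frac{f^p}{p}+\delta(f)\Big)^m\in R_1,\qquad \varphi\Big(\frac{f^{p^k}}p\Big)\in\frac{f^{p^{k+1}}}p+P.$$
Hence $\varphi(R_k)\subset R_{k+1}$ for all $k\ge0$. The transition map $\mathrm{DR}_{k+1}\to\mathrm{DR}_k$ therefore admits a map in the other direction such that both composites are $\varphi$. So it is a finite slope equivalence. The fibre of $\beta$ is the limit of the fibres of $\mathrm{DR}_k\to\mathrm{DR}_0$, and is thus negligible.

**Step 4: $\alpha$ is a finite slope equivalence.** Let $U=\mathbb Z_p[\delta^ju_i:1\le i\le c,\ j\ge0]$ be the free $\delta$-ring on $u_1,\dots,u_c$. Let $U\to P$ be the $\varphi$-equivariant map with $u_i\mapsto f_i$. Put
$$A'=U/(p,u)\otimes^L_{U/p}P/p.$$
This is the Koszul algebra of the $f_i$ over $P/p$. It is bounded and $\pi_0A'=A$. By Step 1, it suffices to show that $p\varphi$ is nilpotent on the cohomology of the cone of
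$$LC(A'/\mathbb Z_p)\to\widehat R_0\otimes_P\Omega^\bullet_P.$$

Filter the source by (C3) and the target by form degree. The graded maps are $g\otimes\Omega^j_P[-j]$, where $g:LC(A'/P)\to\widehat R_0$. Since $\varphi(dx_i)=px_i^{p-1}dx_i$, it suffices to prove that $p\varphi$ is nilpotent on the cohomology of the cone of $g$.

Put $D_U=U[u_i^m/m!]$ and $D=D_U\otimes_U^LP$. By (C1) and (C2), $g$ is the derived $p$-completion of the $\varphi$-equivariant map
$$D\to R_0,\qquad u_i^m/m!\mapsto f_i^m/m!.$$
The complex $D$ is bounded, because it is a derived tensor product of two modules over the regular ring $\mathbb Z_p[u_1,\dots,u_c]$. We have $D[1/p]=P[1/p]$, and $H_0(D)\to R_0$ is surjective. So the homology of $G=\operatorname{fib}(D\to R_0)$ is exactly the $p$-power torsion of $H_*(D)$.

Now let
$$T_U=U[u_1/p,\dots,u_c/p]=U[y_1,\dots,y_c]/(py_i-u_i).$$
Then $D_U\subset T_U$. Also $\varphi(T_U)\subset D_U$, since $\varphi(u_i/p)=u_i^p/p+\delta u_i$. Thus $\varphi:D\to D$ factors through $T_U\otimes^L_UP$.

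This last complex is the Koszul complex of the elements $py_i-f_i$ over the noetherian ring $P[y_1,\dots,y_c]$. So the $p$-power torsion in its homology is killed by a single power $p^a$. Hence $p^a\varphi$ kills $H_*(G)$.

Each homology group of the completion $G^\wedge$ is an extension of $\operatorname{Hom}(\mathbb Q_p/\mathbb Z_p,H_{j-1}G)$ by $\operatorname{Ext}^1(\mathbb Q_p/\mathbb Z_p,H_jG)$. It is therefore killed by $(p^a\varphi)^2$, as required. ∎

Applying $\operatorname{fib}(1-p^{-r}\varphi)$ gives the following.

**Corollary 3.2.** *For proper $X$ there is a natural equivalence*
$$R\Gamma(X,\mathbb Z_p(r))[1/p]\simeq\operatorname{fib}\big(1-p^{-r}\varphi\ \text{ on }\ R\Gamma_{\rm rig}(X^{\rm cl})\big).$$

## 4. Proofs of Theorems A and B

In this section $X$ is proper of dimension $d$. The spaces $H^i_\ell(X)$ are finite-dimensional and vanish unless $0\le i\le2d$, and
$$Z(X,t)=\prod_iP_{i,\ell}(t)^{(-1)^{i+1}}.$$
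For $\ell=p$ see [Be, ELS].

By Weierstrass preparation, $\Lambda_\ell[1/\ell]$ is a principal ideal domain whose maximal ideals are generated by monic polynomials in $\mathbb Z_\ell[t]$. The ring $\Lambda_\ell$ is a two-dimensional noetherian factorial domain. Its maximal ideals contain $\ell$ and have finite residue fields. The *characteristic ideal* of a finitely generated torsion module $M$ is $\prod\mathfrak p^{\operatorname{length}M_{\mathfrak p}}$, the product being over the primes of height one.

**Proposition 4.1.** *Each $H^i(K_p)$ is finitely generated over $\Lambda_p$. If $X$ is quasi-smooth, then $K_p$ is bounded.*

*Proof.* On $N^{r+1}$ we have $\varphi_r=p\varphi_{r+1}$, which is null modulo $p$. So the composite
$$(N^{r+1}/p)[t]\to(N^r/p)[t]\xrightarrow{\mathrm{can}-t\varphi_r}(N^0/p)[t]$$
is homotopic to $\mathrm{can}$. The octahedral axiom gives a triangle of $\mathbb Z_p[t]$-complexes
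$$\big((N^r/N^{r+1})/p\big)[t]\to\big((N^0/N^{r+1})/p\big)[t]\to(K_p/p)[1].$$
By §2, the first two terms have finitely generated cohomology modules, and they are bounded if $X$ is quasi-smooth. The same therefore holds for $K_p/p$.

The module $H^i(K_p)$ is derived $p$-complete, and $H^i(K_p)/pH^i(K_p)$ embeds in $H^i(K_p/p)$. Choose a map $\Lambda_p^n\to H^i(K_p)$ that is surjective modulo $p$, with $n=0$ if $H^i(K_p/p)=0$. Its cokernel is derived $p$-complete and $p$-divisible, hence zero. ∎

**Proposition 4.2.** *For every $\ell$, there is an isomorphism of $\Lambda_\ell[1/\ell]$-modules*
$$H^{i+1}(K_\ell)[1/\ell]\cong\operatorname{coker}\big(1-p^{-r}t\,\mathrm{Frob}\ \text{ on }\ H^i_\ell(X)\otimes_{\mathbb Q_\ell}\Lambda_\ell[1/\ell]\big).$$
*Hence $H^{i+1}(K_\ell)$ is a finitely generated torsion module, with characteristic ideal $(\ell^{m_{i,\ell}}P_{i,\ell}(p^{-r}t))$ for some integer $m_{i,\ell}$.*

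*Proof.* The displayed operator is injective, with determinant $P_{i,\ell}(p^{-r}t)$. For $\ell\neq p$ the isomorphism and finite generation follow from the definition of $K_\ell$.

For $\ell=p$, let $K^{\rm rig}$ be the fibre of $1-p^{-r}t\varphi$ on $R\Gamma_{\rm rig}(X^{\rm cl})\otimes\Lambda_p[1/p]$. Let $g\in\mathbb Z_p[t]$ be monic. Since $\Lambda_p/g$ is finite free over $\mathbb Z_p$,
$$K_p[1/p]/g=\operatorname{fib}\big(1-p^{-r}t\varphi\ \text{ on }\ N^0[1/p]\otimes_{\mathbb Q_p}\mathbb Q_p[t]/g\big).$$
In a basis of $\mathbb Q_p[t]/g$, this operator is a matrix over $\mathbb Q_p[\varphi]$. Its determinant has constant term $1$. So it is invertible when $N^0[1/p]$ is replaced by a negligible complex.

Theorem 3.1 now gives equivalences $K_p[1/p]/g^n\simeq K^{\rm rig}/g^n$, compatibly in $n$. The cohomology modules of $K_p[1/p]$ and $K^{\rm rig}$ are finitely generated over the principal ideal domain $\Lambda_p[1/p]$. Passing to the limit over $n$ shows that they have isomorphic completions at every maximal ideal. Hence they are isomorphic.

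The last assertion follows because $\Lambda_\ell[1/\ell]^\times=\ell^{\mathbb Z}\Lambda_\ell^\times$. ∎

For $a\in\{0,1\}$, $s=t-a$ and a $\Lambda_\ell$-module $M$, put
$$E_a(M)=M/(sM+M[s^\infty]).$$

**Lemma 4.3.** *Let $M$ be finitely generated and torsion, with characteristic ideal $(s^nf)$, where $f(a)\neq0$. Then $E_a(M)$ is finite of order $|f(a)|_\ell^{-1}$.*

*Proof.* The module $M'=M/M[s^\infty]$ has no $s$-torsion and has characteristic ideal $(f)$.

Consider finitely generated modules $L$ whose localisation at $(s)$ is zero. For these, $L/sL$ and $L[s]$ are finite, and $|L/sL|/|L[s]|$ is multiplicative in exact sequences. This ratio equals $|g(a)|_\ell^{-1}$ for $L=\Lambda_\ell/(g)$ with $g$ prime, and it equals $1$ for finite $L$. Apply this to a filtration of $M'$ with quotients of the form $\Lambda_\ell/\mathfrak p$. ∎

Write $M^i=H^i(K_\ell)$. The Bockstein spectral sequence for $s$ begins with $H^*(K_\ell/s)$, and all its differentials have degree one. Its $n$th page $\mathcal E_n$ fits into exact sequences
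$$0\to M^i/(sM^i+M^i[s^{n-1}])\to\mathcal E_n^i\to(s^{n-1}M^{i+1})[s]\to0.$$
As the $M^i$ are noetherian, it stabilises in each degree, with limit $E_a(M^i)$. Thus
$$E^i_\ell=E_1(H^i(K_\ell)),\qquad B^i=E_0(H^{i+1}(K_p)).\tag{5}$$

Take $a=1$. The same sequences show that all $\mathcal E^i_2$ are finite if and only if $s$ kills the $s$-power torsion of every $M^i[1/\ell]$. By Proposition 4.2, this holds if and only if Frobenius is semisimple at $p^r$ on $H^*_\ell(X)$.

Put $X_m=X\otimes\mathbb F_{p^m}$ and $R\Gamma(\bar X,\mathbb Z/n(r))=\varinjlim_mR\Gamma(X_m,\mathbb Z/n(r))$.

**Lemma 4.4.** *We have $R\Gamma(X,\mathbb Z/n(r))=R\Gamma(\Gamma_0,R\Gamma(\bar X,\mathbb Z/n(r)))$. The first Bockstein differential for $s=t-1$ is $\pm e$.*

*Proof.* For a complex $C$ with an action of a generator $\gamma$ of $\Gamma_0$, multiplication by $e$ is, up to sign, the composite
$$\operatorname{fib}(\gamma-1)\to C\to\operatorname{fib}(\gamma-1)[1].$$
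Away from $p$, both assertions follow from this and the Hochschild–Serre sequence.

At $p$, we have $N^j(X_m)=N^j(X)\otimes W(\mathbb F_{p^m})$, with divided Frobenius $\varphi_j\otimes\sigma$. Hence
$$R\Gamma(\bar X,\mathbb Z/p^n(r))=K_p\otimes^L_{\Lambda_p}W_n(\bar{\mathbb F}_p),$$
where both $t$ and $\gamma$ act on the Witt vectors by $\sigma$. The exact sequence
$$0\to\Lambda_p/(p^n,s)\to W_n(\bar{\mathbb F}_p)\xrightarrow{\sigma-1}W_n(\bar{\mathbb F}_p)\to0$$
gives the first assertion.

Choose $w\in W(\bar{\mathbb F}_p)$ with $\sigma w-w=1$. The pullback of this extension to $\mathbb Z/p^n\subset W_n(\bar{\mathbb F}_p)$ has middle term $\Lambda_p w\cong\Lambda_p/(p^n,s^2)$. So, compatibly in $n$, the operator $\pm e$ is the connecting map of $K_p/s\to K_p/s^2\to K_p/s$. ∎

**Proof of Theorem A.** Apply Lemma 4.3 to $H^{i+1}(K_\ell)$, using Proposition 4.2.

At $a=0$ the group $E_0(H^{i+1}(K_\ell))$ has order $\ell^{m_{i,\ell}}$. For $\ell\ne p$ we have $K_\ell/t=0$, so $m_{i,\ell}=0$. For $\ell=p$ we get $p^{m_{i,p}}=|B^i|$.

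At $a=1$ we get $|E_\ell^{i+1}|=\ell^{m_{i,\ell}}|P^*_{i,\ell}|_\ell^{-1}$. This proves (2). The alternating product over $i$ gives $|Z^*(X,r)|_\ell^{-1}$, and a nonzero rational number is determined up to sign by its $\ell$-adic absolute values. ∎

**Proof of Theorem B.** The complexes in (1) are bounded. For $X$ quasi-smooth this follows from Proposition 4.1. For $X$ classical and $r\le1$, it follows from (4) and the standard identifications [BMS, BL]
$$R\Gamma(X,\mathbb Z_p(0))=R\Gamma_{\text{ét}}(X,\mathbb Z_p),\qquad R\Gamma(X,\mathbb Z_p(1))=R\Gamma_{\text{ét}}(X,\mathbb G_m)^\wedge_p[-1].$$
So for each $\ell$, almost all the groups $E^i_\ell$ and $B^i$ vanish.

Passing to cohomology preserves the alternating product of the orders in a bounded complex of finite groups. Applying this to the pages of the spectral sequence for $t$, and using (4), gives
$$\prod_i|B^i|^{(-1)^i}=\prod_i|H^i(N^0/N^r)|^{(-1)^i}=p^{\chi(X,\mathcal O,r)}.$$
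Raise (2) to the power $(-1)^{i+1}$ and multiply over all $i\in\mathbb Z$. We obtain
$$|Z^*(X,r)|_p^{-1}=\chi_p(X,r)\,p^{\chi(X,\mathcal O,r)},\qquad |Z^*(X,r)|_\ell^{-1}=\chi_\ell(X,r)\quad(\ell\ne p).$$
This is the formula.

Under semisimplicity, the page $\mathcal E_2$ for $t-1$ is finite, so it has the same Euler characteristic as the limit. By Lemma 4.4 this page is the cohomology of $(H^*(X,\mathbb Z_\ell(r)),e)$. ∎

**Proof of Corollary E.** The minimal valuation of a coefficient of $P_{i,p}(p^{-r}t)$ is $-\sum_\lambda\max(r-\lambda,0)$. By Theorem A, the polynomial $|B^i|P_{i,p}(p^{-r}t)$ has coefficients in $\mathbb Z_p$. Finally $|B^i|\le|H^i(N^0/N^r)|$, and (4) bounds the latter. ∎

**Example.** For a plane cubic $X$, the number $\chi(X,\mathcal O,r)$ is computed from the conormal triangle and does not depend on the equation. So it is $0$, as for an elliptic curve. For $r\geq1$ we have $\chi(\mathbb P^1,\mathcal O,r)=2r-1$.

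A cuspidal cubic has the same zeta function and the same éh-cohomology as $\mathbb P^1$. Theorem B gives $\chi_p(X,r)=p^{2r-1}\chi_p(\mathbb P^1,r)$. For $r=1$, the extra factor is the order of $\operatorname{Pic}^0(X)=\mathbb F_p$.

## 5. Integral coefficients

### 5.1 The Weil-étale complex

We use the following properties of the motivic complexes $\mathbb Z(r)^{\rm mot}$ of classical $\mathbb F_p$-schemes; see [EM], in particular Theorems 1.1, 1.4 and 1.6.

* There are natural étale and syntomic realisation maps to $R\Gamma(-,\mathbb Z_\ell(r))$.
* On smooth schemes, $\mathbb Z(r)^{\rm mot}$ is Bloch's cycle complex, with its usual cycle maps.
* Rationally, $\mathbb Z(r)^{\rm mot}[2r]$ is the weight $r$ Adams summand of $K_{\mathbb Q}=KH_{\mathbb Q}$. It therefore satisfies descent for proper hypercoverings [CD, Theorem 14.3.4].

For $X$ proper, put
$$\widehat{\mathbb Z}(r)(X)=\prod_\ell R\Gamma(X,\mathbb Z_\ell(r)),\qquad \mathcal A(X)=\widehat{\mathbb Z}(r)(X)\otimes\mathbb Q,\qquad \mathcal Q(X)=\mathbb Z(r)^{\rm mot}(X^{\rm cl})\otimes\mathbb Q.$$
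By Corollary 3.2, $\mathcal A(X)=\mathcal A(X^{\rm cl})$. So realisation gives a natural map $c:\mathcal Q\to\mathcal A$. Define
$$\mathbb Z(r)_{\text{ét}}(X)=\widehat{\mathbb Z}(r)(X)\times_{\mathcal A(X)}\mathcal Q(X),$$
$$R\Gamma_W(X,\mathbb Z(r))=R\Gamma\big(\Gamma_0,\varinjlim_m\mathbb Z(r)_{\text{ét}}(X_m)\big).$$

Recall the arithmetic square: any complex $C$ of abelian groups is the pullback of $C^\wedge\to C^\wedge\otimes\mathbb Q\leftarrow C\otimes\mathbb Q$, where $C^\wedge=R\varprojlim C/n$. For smooth $X$, this square and the theorems of Geisser and Levine (property (A) in [M2]) identify $\mathbb Z(r)_{\text{ét}}(X)$ with the étale hypercohomology of Bloch's complex. So our definition extends the usual one.

Let $\mathbb Z[e]$ denote the algebra $R\Gamma(\Gamma_0,\mathbb Z)$. By Lemma 4.4, the completion of $R\Gamma_W(X,\mathbb Z(r))$ is $\widehat{\mathbb Z}(r)(X)$. Its rationalisation is $\mathcal Q(X)\otimes\mathbb Z[e]$, because $\mathcal Q$ satisfies Galois descent and rational representations of finite groups are semisimple. Hence, as $\mathbb Z[e]$-modules,
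$$R\Gamma_W(X,\mathbb Z(r))=\widehat{\mathbb Z}(r)(X)\times_{\mathcal A(X)}\big(\mathcal Q(X)\otimes\mathbb Z[e]\big).\tag{6}$$

### 5.2 Building proper schemes

Give the category of classical proper $\mathbb F_p$-schemes the topology of finite jointly surjective families. Let $\mathcal D$ be the derived category of sheaves of $\mathbb Q$-vector spaces on this site. Let $\mathbb Q_h(X)$ be the free sheaf on $X^{\rm cl}$.

**Definition.** $X$ is *built from* $\mathcal S$ if $\mathbb Q_h(X)$ lies in the thick subcategory of $\mathcal D$ generated by the $\mathbb Q_h(Y)$ with $Y\in\mathcal S$.

**Lemma 5.1.** *Every proper $X$ is built from finitely many connected smooth projective varieties of dimension at most $\dim X$.*

*Proof.* Each algebraically closed field $k\supset\mathbb F_p$ defines a point of the site, and the stalk of $\mathbb Q_h(X)$ there is $\mathbb Q[X(k)]$. These points are conservative, since a proper map whose image contains all generic points is surjective.

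Let a finite group $G$ act on a proper $X$-scheme $Y$. Let $Z\subset X$ be closed, with preimage $Z'$. Suppose that $(Y\smallsetminus Z')(k)/G\to(X\smallsetminus Z)(k)$ is bijective for all $k$. Checking on stalks gives an exact sequence
$$0\to\mathbb Q_h(Z')_G\to\mathbb Q_h(Y)_G\oplus\mathbb Q_h(Z)\to\mathbb Q_h(X)\to0,\tag{7}$$
in which the coinvariants are direct summands.

We induct on the dimension. Taking for $Y$ the disjoint union of the reduced irreducible components reduces us to $X$ integral. Chow's lemma and de Jong's theorem [dJ] then give a Galois alteration $Y\to X$ with $Y$ smooth and projective. Sequence (7) applies with $Z$ and $Z'$ of smaller dimension. ∎

Both $\mathcal Q$ and $\mathcal A$ satisfy descent for proper hypercoverings. For the prime-to-$p$ factor of $\mathcal A$, this is cohomological descent in étale cohomology; tensoring with $\mathbb Q$ commutes with totalisation because the complexes lie in degrees $\ge0$. For the factor at $p$, it follows from Corollary 3.2 and Tsuzuki's descent theorem for rigid cohomology [Ts].

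Thus $c:\mathcal Q\to\mathcal A$ is a morphism in $\mathcal D$. For any $\mathcal F\in\mathcal D$ we write $\mathcal F(X)=R\operatorname{Hom}(\mathbb Q_h(X),\mathcal F)$.

### 5.3 The reduced complex

Let $Y$ be smooth and projective. By Deligne and Katz–Messing [De, KM], the polynomial $P_{i,\ell}$ lies in $\mathbb Z[t]$, is independent of $\ell$, and does not vanish at $p^{-r}$ unless $i=2r$. By Gabber [Ga], $H^*(\bar Y,\mathbb Z_\ell)$ is torsion-free for almost all $\ell$.

It follows that $\mathcal A(Y)$ lies in degrees $2r$ and $2r+1$, and that $H^{2r}(Y,\widehat{\mathbb Z}(r))$ has finite torsion subgroup. On the other hand, $\mathcal Q(Y)$ lies in degrees $\le2r$, with top cohomology $\mathrm{CH}^r(Y)_{\mathbb Q}$.

Every proper scheme is covered by smooth projective ones. So $\mathcal Q\in\mathcal D^{\le2r}$ and $\mathcal A\in\mathcal D^{\ge2r}$. Hence $c$ factors canonically as
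$$\mathcal Q\to\mathcal N\to\mathcal A,\qquad \mathcal N=\operatorname{im}\big(\mathcal H^{2r}\mathcal Q\to\mathcal H^{2r}\mathcal A\big)[-2r].$$
Define the $\mathbb Z[e]$-module
$$R\Gamma_W(X,\mathbb Z(r))'=\widehat{\mathbb Z}(r)(X)\times_{\mathcal A(X)}\big(\mathcal N(X)\otimes\mathbb Z[e]\big).\tag{8}$$
Comparison with (6) gives the map (3). Its fibre is the rational complex $\operatorname{fib}(\mathcal Q(X)\to\mathcal N(X))\otimes\mathbb Z[e]$.

Let $A^r(X)$ be the image of $H^{2r}(\mathcal Q(X))\to H^{2r}(\mathcal A(X))$.

**Lemma 5.2.** *For $Y$ smooth and projective, $\mathcal N(Y)=A^r(Y)[-2r]$.*

*Proof.* The sheaf $\mathcal N[2r]$ is the sheafification of $A^r$. By Verdier's hypercovering theorem, its cohomology on $Y$ is the colimit of $H^*(A^r(Y_\bullet))$ over hypercoverings $Y_\bullet\to Y$. By de Jong's theorem, those with smooth projective terms are cofinal. It suffices to show that for these, $A^r(Y)\to A^r(Y_\bullet)$ is a resolution.

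Since $H^{2r}(Y,\widehat{\mathbb Z}(r))$ has finite torsion, $A^r(Y)$ is the quotient of $\mathrm{CH}^r(Y)_{\mathbb Q}$ by the cycles that are homologically trivial for every $\ell$. So $A^r$ extends to an additive functor on effective rational Chow motives. It is therefore enough to show that the complex of motives
$$\cdots\to M(Y_1)\to M(Y_0)\to M(Y)\to0$$
is split exact. This is an argument of Gillet–Soulé and Bondarko, which we recall.

In $DM(\mathbb F_p,\mathbb Q)$, Chow motives are compact and satisfy $\operatorname{Hom}(M,M'[j])=0$ for $j>0$. By $h$-descent [CD], $M(Y)$ is the colimit of the skeleta $F_n$ of $M(Y_\bullet)$, and $F_n/F_{n-1}=M(Y_n)[n]$.

Put $C_n=M(Y)/F_n$, with $C_{-1}=M(Y)$. Then $C_n$ is a colimit of extensions of the $M(Y_m)[m]$ with $m>n$. So $\operatorname{Hom}(M[n],C_n)=0$ for every Chow motive $M$.

Suppose inductively that $C_{n-1}=M_n[n]$ for an effective Chow motive $M_n$. In the triangle $M(Y_n)[n]\to C_{n-1}\to C_n$, the second map is then zero. Thus $M(Y_n)\cong M_n\oplus M_{n+1}$, where $C_n=M_{n+1}[n+1]$. The differential of the complex is the composite $M(Y_{n+1})\to M_{n+1}\to M(Y_n)$. This proves split exactness. ∎

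Let $\mathbb A_f=\widehat{\mathbb Z}\otimes\mathbb Q$.

**Proposition 5.3.** *Under the hypotheses of Theorem C, $\mathcal N(X)$ has finite-dimensional total cohomology, and the natural map*
$$\theta:\mathcal N(X)\otimes_{\mathbb Q}\mathbb A_f\otimes\mathbb Z[e]\to\mathcal A(X)$$
*is an equivalence.*

*Proof.* The statement makes sense with $\mathbb Q_h(X)$ replaced by any object of $\mathcal D$, and the objects satisfying it form a thick subcategory. So we may assume that $X=Y\in\mathcal S$.

By $T^r(Y)$, there are codimension $r$ cycles $z_1,\dots,z_\rho$ forming a rational basis modulo numerical equivalence. Choose cycles $z'_1,\dots,z'_\rho$ of complementary dimension with $\Delta=\det(z_i\cdot z_j')\neq0$.

For every $\ell$, the classes of the $z_i$ span a Frobenius-fixed subspace of dimension $\rho$ in $H^{2r}_\ell(Y)(r)$. The annihilator of the $z_j'$ is a Frobenius-stable complement. On this complement, $1-\mathrm{Frob}$ has determinant $P^*_{2r,\ell}$, a nonzero rational number independent of $\ell$. By Proposition 4.2 and Lemma 4.4, the map
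$$\mathbb Z_\ell^\rho[-2r]\otimes\mathbb Z[e]\to R\Gamma(Y,\mathbb Z_\ell(r))$$
defined by the $z_i$ is therefore a rational equivalence. So its cone has finite total cohomology.

For almost all $\ell$, the groups $H^*(\bar Y,\mathbb Z_\ell)$ are torsion-free and $p$, $\Delta$ and all the $P^*_{i,\ell}$ are $\ell$-adic units. For these $\ell$ the same decomposition holds integrally, and the cone is zero. Taking the product over $\ell$ gives
$$\mathbb A_f^\rho[-2r]\otimes\mathbb Z[e]\simeq\mathcal A(Y).$$

The class of a numerically trivial cycle is thus an $\mathbb A_f$-combination of the $z_i$ that is orthogonal to every $z_j'$. So it is zero. Hence the $z_i$ form a basis of $A^r(Y)$, and Lemma 5.2 finishes the proof. ∎

### 5.4 Proof of Theorem C

Write $C=R\Gamma_W(X,\mathbb Z(r))'$. By (8),
$$C^\wedge=\widehat{\mathbb Z}(r)(X),\qquad C\otimes\mathbb Q=\mathcal N(X)\otimes\mathbb Z[e].$$

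**Part 1.** Choose homogeneous elements of $H^*(C)$ that form a basis of $H^*(C)\otimes\mathbb Q$. They define a map $L\to C$ from a perfect complex of abelian groups, whose cone $G$ satisfies $G\otimes\mathbb Q=0$.

The map $L^\wedge\otimes\mathbb Q\to C^\wedge\otimes\mathbb Q$ is $\theta$. So $G^\wedge\otimes\mathbb Q=0$, and the arithmetic square gives $G=G^\wedge$.

By (1) and Theorem A, each $H^i(G^\wedge)$ is a product over $\ell$ of finitely generated $\mathbb Z_\ell$-modules. Such a product is torsion only if it is finite. Hence each $H^i(C)$ is finitely generated, and therefore $H^i(C)\otimes\mathbb Z_\ell=H^i(X,\mathbb Z_\ell(r))$.

The complex $(H^*(C)\otimes\mathbb Q,e)$ is exact, because $C\otimes\mathbb Q=\mathcal N(X)\otimes\mathbb Z[e]$. So $(H^*(C),e)$ has finite cohomology groups. Their $\ell$-primary parts form the page $\mathcal E_2$ for $t-1$. By the criterion following (5), Frobenius is semisimple at $p^r$ on $H^*_\ell(X)$ for all $\ell$.

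It follows that $\operatorname{rank}H^i(C)=\rho_{i,\ell}+\rho_{i-1,\ell}$. Therefore
$$\sum_i(-1)^{i+1}i\operatorname{rank}H^i(C)=\sum_i(-1)^i\rho_{i,\ell}=\rho.$$

**Part 2.** If $(X,r)$ is admissible, the complexes $R\Gamma(X,\mathbb Z_\ell(r))$ are bounded uniformly in $\ell$. So $C$ is bounded. By Part 1 and the last assertion of Theorem B,
$$\chi(H^*(C),e)=\prod_\ell\chi\big(H^*(X,\mathbb Z_\ell(r)),e\big)=\prod_\ell\chi_\ell(X,r).$$
Theorem B now gives the formula.

**Part 3.** For $Y\in\mathcal S$, the groups $H^i_W(Y,\mathbb Z(r))$ are finitely generated by [M2, Theorem 11]. So the cohomology groups of the fibre of (3) for $Y$ are both finitely generated and $\mathbb Q$-vector spaces. They therefore vanish, which means that $\mathcal Q(Y)\simeq\mathcal N(Y)$. This property passes to the thick subcategory generated by $\mathcal S$, and so it holds for $X$. ∎

**Comparison with Milne's groups.** Let $X$ be smooth and projective, satisfying $T^r(X)$. By Lemma 5.2, the map $\mathcal Q(X)\to\mathcal N(X)$ is surjective on cohomology. So (3) is surjective on cohomology, with uniquely divisible kernel and finitely generated target. The kernel is then $\bigcap_n nH^i_W(X,\mathbb Z(r))$. Thus our primed groups are exactly those of [M2].

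**Proof of Corollary D.** The conjecture $T^r(Y)$ holds trivially if $r=0$ or $r\ge\dim Y$. With Lemma 5.1, this gives conclusions 1 and 2 for $r=0$ and for $r\ge\dim X$. For $r=0$ we also have $\mathcal Q(Y)=\mathbb Q=\mathcal N(Y)$ for connected smooth projective $Y$, so (3) is an equivalence.

In the remaining cases, use (7) and resolution for surfaces. They show that $X$ is built from points, curves, and smooth projective surfaces dominated by products of curves. These satisfy the Tate conjecture [Ta, §5]. Their motives are finite-dimensional, so they satisfy the nilpotence hypothesis [Ki]. Theorem C applies. ∎
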